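\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Pen}{Pen}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fl}{\underline f}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Damped Smoothed Primal-Dual Algorithms with Optimal Complexity\\ for Linearly Constrained Stochastic Nonconvex Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
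\maketitle

\begin{abstract}
Huang, Zhang and Alacaoglu showed that a smoothed augmented Lagrangian method, with one loop and one sample per iteration, finds an $\eps$-stationary point of a smooth nonconvex function subject to $Ax=b$, $x\in X$ in $O(\eps^{-4})$ iterations. They need $X$ to be a polyhedron, and both their step sizes and their bound depend on a Hoffman-type constant. We remove these restrictions by slightly damping the multiplier. For any closed convex $X$ on which the objective is bounded below, and with no constraint qualification, we reach stationarity $\eps$ and infeasibility $\delta$ in
\[
O\Big(\frac{L\Delta\sigma^2}{\eps^4}+\frac{L\Delta}{\eps^2}+\frac{\|A\|\sqrt L\,\Delta^{3/2}}{\eps^2\delta}\Big)
\]
single-sample iterations and a short post-processing step. Here $L$, $\Delta$ and $\sigma^2$ are the smoothness constant, the initial gap and the variance, and only a numerical constant is hidden. A new lower bound for the last term shows that this expression is optimal among zero-respecting methods. For $\delta=\eps$, the leading term is also attained with a constant penalty parameter and a constant dual step size. Under the exact assumptions of Huang, Zhang and Alacaoglu, we confine the Hoffman constant to an additive term independent of $\eps$. With variance reduction we obtain $O(\eps^{-3})$, again for general $X$.
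\end{abstract}

\section{Introduction}
This paper concerns the problem
\begin{equation}\label{eq:prob}
\min_{x\in X} f(x)\quad\text{subject to}\quad Ax=b,
\end{equation}
in which $f\colon\R^n\to\R$ is smooth and possibly nonconvex, and $X$ is a closed convex set with a cheap projection. Linear inequalities and conic constraints reduce to this form through a slack variable. The gradient of $f$ is seen only through an oracle $F(x,\xi)$, called with i.i.d.\ samples $\xi$, for which
\begin{equation}\label{eq:oracle}
\E F(x,\xi)=\nabla f(x),\qquad \E\|F(x,\xi)-\nabla f(x)\|^2\le\sigma^2 .
\end{equation}

Our starting point is the main theorem of Huang, Zhang and Alacaoglu \cite[Theorem 3.1]{HZA}. For polyhedral $X$, they prove that a stochastic version of the smoothed augmented Lagrangian method (ALM) of Zhang and Luo \cite{ZL20,ZL22} has complexity $O(\eps^{-4})$. Their method has one loop, draws one sample per iteration and keeps the penalty parameter fixed. The exponent cannot be lowered \cite{ACD}, but two questions remain.

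The first is whether $X$ must be a polyhedron. The case of general $X$ was raised by Alacaoglu and Wright \cite[Section 5]{AW}, and \cite{HZA} settles its polyhedral part. The second is whether the constraints must affect the coefficient of $\eps^{-4}$. We answer both in the negative, and we determine how much the constraints do cost in the worst case.

\paragraph{Penalty and augmented Lagrangian functions.}
For $\rho\ge0$ we write
\[
\Pen_\rho(x)=f(x)+\frac\rho2\|Ax-b\|^2,\qquad L_\rho(x,y)=\Pen_\rho(x)+\ip{y}{Ax-b}.
\]
A smoothed ALM adds to $L_\rho$ a proximal term centered at a running average $z$ of the iterates. It then alternates a projected gradient step in $x$, an ascent step in $y$ and an update of $z$.

\paragraph{Where polyhedrality is used.}
The analyses in \cite{ZL22,HZA} measure dual progress by the dual function, and convert it to primal progress by a global error bound. The constant $\bar\sigma$ of this bound depends on Hoffman constants of the constraints. It is hard to compute, it can be arbitrarily large, and it need not be finite if $X$ is curved. In \cite{HZA}, the step size for $z$ scales as $\bar\sigma^{-2}$. Thus a bound on $\bar\sigma$ is needed to run the method, and the iteration count given by the proof grows at least as $\bar\sigma^4\eps^{-4}$.

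\subsection{Contributions}
We divide the multiplier by a factor $1+\theta$ close to one at each iteration, and we take the full dual step $\rho$, where \cite{HZA} takes a step of order $T^{-1/2}$ over $T$ iterations. This gives the following results, summarized in Table~\ref{tab}.
\begin{enumerate}
\item For every closed convex $X$, the method has complexity $O(\eps^{-4})$ with a constant penalty parameter and no constraint qualification (CQ). For a suitable constant penalty, the leading term is a numerical multiple of $L\Delta\sigma^2\eps^{-4}$, as for unconstrained SGD (Theorem~\ref{th:main} and Corollary~\ref{cor:kkt}).
\item Under the assumptions of \cite[Theorem 3.1]{HZA}, and for the same stationarity measure, the complexity is $O(L\Delta\sigma^2\eps^{-4})+T_0$. The Hoffman constant enters only through $T_0$, which is independent of $\eps$ (Theorem~\ref{th:poly}).
\item We prove a lower bound that, with known unconstrained bounds, matches our upper bound in all of $L,\Delta,\sigma,\|A\|,\eps,\delta$ (Theorem~\ref{th:lower}).
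\item Under expected smoothness, a variance-reduced variant has complexity $O(\eps^{-3})$ with no CQ. For compact $X$ with a Slater point, it does so with a constant penalty (Theorem~\ref{th:vr}).
\end{enumerate}
The data $A,b$ are deterministic throughout. We do not treat the sampled constraints of \cite[Section 4]{HZA}.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
\textbf{Reference}&\textbf{Set $X$}&\textbf{Constraint regularity used}&\textbf{Complexity}&\textbf{Penalty}\\\hline
\cite{HZA}&polyhedral&error bound constant&$O(\eps^{-4})$, $O(\eps^{-3})^\dagger$&constant\\\hline
\cite{AW}&$\R^n$&conditioning of $A$&$\widetilde O(\eps^{-3})^\dagger$&constant\\\hline
\cite{QML}&$\R^n$&conditioning of $A$&$O(\eps^{-4})$&large\\\hline
\cite{LMX}&convex&assumed error bound&$\widetilde O(\eps^{-4})$, $\widetilde O(\eps^{-3})^\dagger$&large\\\hline
Corollary~\ref{cor:kkt}(a)&convex&none&$CL\Delta\sigma^2\eps^{-4}+O(\eps^{-2})$&constant\\\hline
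Corollary~\ref{cor:kkt}(b)&convex&none&\eqref{eq:opt}, optimal&large\\\hline
Theorem~\ref{th:vr}(a)&convex&none&$O(\eps^{-3})^\dagger$&large\\\hline
Theorem~\ref{th:vr}(b)&compact convex&Slater point&$O(\eps^{-3})^\dagger$&constant\\\hline
\end{tabular}
\caption{Single-loop methods for \eqref{eq:prob}. The constant $C$ is numerical, and a ``large'' penalty grows as the tolerance shrinks. $^\dagger$Requires Assumption~\ref{as:vr}. The method of \cite{LMX} also covers nonlinear constraints.}\label{tab}
\end{table}

\subsection{Preliminaries}
We write $N_X(x)$ for the normal cone of $X$, $\|A\|$ for the operator norm, and $\cF=\{x\in X:Ax=b\}$. The symbol $\lesssim$ hides numerical constants only. A step size restriction with a zero denominator is void.

\paragraph{Stationary points.}
Let $R(x,y)=\dist(0,\nabla f(x)+A^\top y+N_X(x))$, with $R=+\infty$ for $x\notin X$. A pair $(x,y)$ is \emph{$(\eps,\delta)$-stationary} if
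\[
R(x,y)\le\eps\qquad\text{and}\qquad\|Ax-b\|\le\delta .
\]
A random pair is so \emph{in mean square} if $\E R(x,y)^2\le\eps^2$ and $\E\|Ax-b\|^2\le\delta^2$. The case $\delta=\eps$ is the $\eps$-stationarity of \cite{HZA}. Near-stationarity \cite{DD} is measured through the Moreau envelope
\begin{equation}\label{eq:Psi}
\Psi(z)=\min_{x\in\cF}\{f(x)+L\|x-z\|^2\},\qquad \nabla\Psi(z)=2L(z-\bar x(z)),
\end{equation}
where $\bar x(z)$ is the minimizer. Since $L$ may be any upper bound on the smoothness constant, this includes the envelope used in \cite{HZA}.

\subsection{Assumptions}
\begin{assumption}\label{as:1}
The gradient of $f$ is $L$-Lipschitz with $L>0$, the set $X$ is closed and convex, $\cF\neq\emptyset$, and the oracle satisfies \eqref{eq:oracle}.
\end{assumption}
\begin{assumption}\label{as:2}
There are $\rho_0\ge0$ and $\fl\in\R$ with $\Pen_{\rho_0}\ge\fl$ on $X$.
\end{assumption}
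Assumption~\ref{as:2} is also used in \cite{KMM}. It holds with $\rho_0=0$ if $f$ is bounded below on $X$, for instance if $f$ is a nonnegative loss or $X$ is compact. It does not imply that Lagrange multipliers exist. For polyhedral $X$, Section~\ref{sec:poly} needs only $f\ge\fl$ on $\cF$. In both cases, $\Delta>0$ denotes a number with
\[
\Delta\ge\Psi(x_0)-\fl ,
\]
where $x_0\in X$ is the starting point. It need not be feasible. If it is, any positive $\Delta\ge f(x_0)-\fl$ will do.

\section{Algorithm}\label{sec:alg}
Algorithm~\ref{alg} has two free parameters, a step size $\tau>0$ and a penalty $\rho>0$. From them we define
\begin{equation}\label{eq:derived}
\theta=\tau L,\qquad\beta=\frac\theta4,\qquad c=\rho+\frac\rho\theta .
\end{equation}

\begin{algorithm}[h]
\caption{Stochastic smoothed and linearized ALM with a damped multiplier}\label{alg}
\begin{algorithmic}
\STATE \textbf{Initialize:} $x_0=z_0\in X$ and $y_0=0$.
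\FOR{$t=0$ \textbf{to} $T-1$}
\STATE $g_t=F(x_t,\xi_t)$ for a fresh sample $\xi_t$
\STATE $x_{t+1}=\proj_X\big(x_t-\tau[g_t+A^\top y_t+\rho A^\top(Ax_t-b)+2L(x_t-z_t)]\big)$
\STATE $y_{t+1}=\big(y_t+\rho(Ax_{t+1}-b)\big)/(1+\theta)$
\STATE $z_{t+1}=z_t+\beta(x_t-z_t)$
\ENDFOR
\STATE \textbf{Output:} $(x_{t^*},y_{t^*},z_{t^*})$, with $t^*$ drawn independently and uniformly from $\{0,\dots,T-1\}$.
\end{algorithmic}
\end{algorithm}

\paragraph{Interpretation 1: ALM with a long but finite memory.}
The multiplier is a discounted sum of past residuals, with a memory of about $1/\theta$ iterations. If the residual stays equal to $r$, then $y_t+\rho r\to cr$. The method therefore has the bias of a penalty method with the large parameter $c$. Its step size, however, is limited only by $\rho$, because the dual updates supply the remaining part $\rho/\theta$. Damped multipliers appear in \cite{KNS,HH}, and they are combined with a moving center in the deterministic methods of \cite{ZDLS,LDHC}. What is new here is the parameter regime and the guarantees.

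\paragraph{Interpretation 2: Tracking a proximal point.}
Define
\[
\Psi_c(z)=\min_{x\in X}\{\Pen_c(x)+L\|x-z\|^2\}\le\Psi(z).
\]
Let $u(z)$ be the minimizer, which exists and is unique by strong convexity, and put
\[
r(z)=Au(z)-b,\qquad y^*(z)=\frac\rho\theta\,r(z),\qquad w^*(z)=(u(z),y^*(z)).
\]
For fixed $z$, the noiseless $(x,y)$ update converges linearly to $w^*(z)$. The $z$ update is then an inexact gradient step on $\Psi_c$. The optimality condition of $u(z)$ gives
\begin{equation}\label{eq:uKKT}
R(u(z),cr(z))\le2L\|z-u(z)\| .
\end{equation}

\section{Convergence Analysis}\label{sec:conv}
We state the results first, then the tools, and then outline the argument. Full proofs are in Appendix~\ref{app:conv}.

\subsection{Main Theorem}
The step size is subject to a stability condition and a noise condition:
\begin{gather}
\tau\le\min\Big\{\frac1{12L},\frac1{4\rho\|A\|^2}\Big\},\label{eq:stab}\\
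L\tau^2\sigma^2T\le\Delta.\label{eq:noise}
\end{gather}

\begin{theorem}\label{th:main}
Suppose that Assumptions~\ref{as:1} and \ref{as:2} hold, that $\rho\ge\rho_0$, and that $\tau$ satisfies \eqref{eq:stab} and \eqref{eq:noise}. Then the output of Algorithm~\ref{alg} and the point $u=u(z_{t^*})\in X$ satisfy
\[
\E R\big(u,c(Au-b)\big)^2\le4L^2\,\E\|z_{t^*}-u\|^2\le\frac{36\Delta}{\tau T},
\qquad
\E\|Au-b\|^2\le\frac{5\tau L\Delta}{\rho}.
\]
For fixed $\rho$ and $\tau\asymp T^{-1/2}$, both bounds fall below $\eps^2$ after $T=O(\eps^{-4})$ iterations.
\end{theorem}

Thus $z_{t^*}$ is close to an almost stationary point. To compute such a point, we post-process the output once, using one minibatch as in \cite{HZA}. Let $z=z_{t^*}$, and let $g$ be the average of
\begin{equation}\label{eq:B}
B=\max\{1,\lceil\sigma^2\tau T/\Delta\rceil\}
\end{equation}
fresh samples $F(z,\xi)$. Starting from $(x_{t^*},y_{t^*})$, repeat the $x$ and $y$ updates $N=\lceil5\theta^{-1}\log\theta^{-1}\rceil$ times with $g_t\equiv g$ and $z_t\equiv z$. These steps use no samples. If $y'$ is the last multiplier, return
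\begin{equation}\label{eq:post}
\hat y=(1+\theta)y',\qquad\hat x=\proj_X\Big(z-\frac{g+A^\top\hat y}{2L}\Big).
\end{equation}

\begin{corollary}\label{cor:kkt}
Suppose that Assumptions~\ref{as:1} and \ref{as:2} hold, $\rho\ge\rho_0$, $0<\eps\le\sqrt{L\Delta}$ and $\delta>0$. With $C=4000$, set
\begin{equation}\label{eq:T}
T=\Big\lceil\frac{C\Delta}{\eps^2}\max\Big\{12L,\ 4\rho\|A\|^2,\ \frac{CL\sigma^2}{\eps^2},\ \frac{33L\Delta}{\rho\delta^2}\Big\}\Big\rceil,\qquad\tau=\frac{C\Delta}{\eps^2T}.
\end{equation}
Then $(\hat x,\hat y)$ is $(\eps,\delta)$-stationary in mean square. Moreover, $B\le T$ and $N\lesssim\frac{\eps^2}{L\Delta}T\log T$. In particular:
\begin{enumerate}
\item[(a)] If $\delta=\eps$ and $\sigma>0$, the constant penalty $\rho=\rho_0+\Delta/\sigma^2$ gives
\[
T\lesssim\frac{L\Delta\sigma^2}{\eps^4}+\frac{(L+\rho\|A\|^2)\Delta}{\eps^2}.
\]
\item[(b)] If $\rho_0=0$ and $A\ne0$, the penalty $\rho=\sqrt{L\Delta}/(\|A\|\delta)$ gives
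\begin{equation}\label{eq:opt}
T\lesssim\frac{L\Delta\sigma^2}{\eps^4}+\frac{L\Delta}{\eps^2}+\frac{\|A\|\sqrt L\,\Delta^{3/2}}{\eps^2\delta}.
\end{equation}
\end{enumerate}
\end{corollary}
Post-processing changes the total work by a constant factor at most whenever $\log T\lesssim L\Delta/\eps^2$. Its share of the work vanishes as $\delta=\eps\to0$. We have not optimized the numerical constants.

\subsection{Analysis Tools}
We measure distances between pairs $w=(x,y)$ in the norm
\[
\|w\|_\star^2=\|x\|^2+\frac\tau\rho\|y\|^2 .
\]
The first lemma is a one-step estimate of a type familiar from convex primal-dual methods \cite{CP}. It holds pathwise and for an arbitrary gradient error, so it also serves for post-processing and variance reduction.

\begin{lemma}\label{lem:contract}
Let Assumption~\ref{as:1} and \eqref{eq:stab} hold. Let $w^+$ result from the $x$ and $y$ updates applied to $w=(x,y)$, with center $z$ and any vector $g$ in place of $g_t$. With $\omega=g-\nabla f(x)$,
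\[
(1+\theta)\|w^+-w^*(z)\|_\star^2\le\|w-w^*(z)\|_\star^2-\theta\|x-u(z)\|^2-2\tau\ip{\omega}{x-u(z)}+2\tau^2\|\omega\|^2 .
\]
\end{lemma}

The second lemma takes the place of the global error bound.

\begin{lemma}\label{lem:lip}
Under Assumption~\ref{as:1}, $\|w^*(z)-w^*(z')\|_\star\le2\|z-z'\|$ for all $z,z'$.
\end{lemma}

The multiplier $y^*(z)$ can be very sensitive to $z$ when $c$ is large. With $\theta=\tau L$, the weight $\tau/\rho$ in the norm cancels this sensitivity. The center can therefore move at a rate comparable to the contraction rate $\theta$, whatever the geometry of the constraints.

\subsection{Proof Sketch}
\subsubsection{Descent of the potential function}
Let $u_t=u(z_t)$ and $E_t=\|(x_t,y_t)-w^*(z_t)\|_\star^2$. The potential and the progress measure are
\[
V_t=\Psi_c(z_t)+\frac L4\Big(1+\frac\theta2\Big)E_t,\qquad
D_t=\|z_t-u_t\|^2+\frac12E_t+\frac15\|x_t-z_t\|^2 .
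\]
Unlike the potential of \cite{ZL22,HZA}, $V_t$ does not involve the dual function.

\begin{lemma}\label{lem:descent}
Let Assumption~\ref{as:1} and \eqref{eq:stab} hold. For any choice of the vectors $g_t$, with $\omega_t=g_t-\nabla f(x_t)$,
\[
V_{t+1}\le V_t-\frac{\tau L^2}4D_t-\frac\theta2\ip{\omega_t}{x_t-u_t}+\frac{\theta\tau}2\|\omega_t\|^2 .
\]
\end{lemma}

\subsubsection{From descent to complexity}
The inner product has mean zero, and by \eqref{eq:noise} the variance terms add up to at most $\Delta/2$. Telescoping bounds the average of $\E D_t$, which gives stationarity. It also keeps $\E\Psi_c(z_t)-\fl$ of order $\Delta$, which gives feasibility because $\Psi_c$ contains the term $\frac c2\|r\|^2$. The corollary then follows from the next lemma.

\begin{lemma}\label{lem:post}
Let Assumption~\ref{as:1} and \eqref{eq:stab} hold, and suppose that $L^2\,\E D_{t^*}\le64\Delta/(\tau T)$. Then \eqref{eq:post} satisfies
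\[
\E R(\hat x,\hat y)^2\le\frac{4000\Delta}{\tau T},\qquad
\E\|A\hat x-b\|^2\le2\,\E\|r(z_{t^*})\|^2+\frac{648\Delta}{\rho T}.
\]
\end{lemma}

\section{The Polyhedral Case}\label{sec:poly}
We now adopt the hypotheses of \cite[Theorem 3.1]{HZA}: $X=\{x:Hx\le h\}$, and $f$ is bounded below on $\cF$ only. Assumption~\ref{as:2} may then fail, as it does for $f(x)=x_1x_2$ on $\R^2$ with the constraint $x_2=0$. We use Hoffman's theorem in the following form.

\begin{fact}[\cite{Hof}]\label{fact:hof}
There is $\kappa=\kappa(A,H)<\infty$ with the following property. Let $M$ be $H$ or $\binom{H}{-H}$, and let $P=\{e:Ae=p,\ Me\le q\}$ be nonempty. Then $\dist(d,P)\le\kappa\|Ad-p\|$ whenever $Md\le q$.
\end{fact}

Put $\gamma(z)=\|\nabla f(\bar x(z))-\nabla\Psi(z)\|$ and $\gamma_0=\gamma(x_0)$.

\begin{theorem}\label{th:poly}
Let Assumption~\ref{as:1} hold with $X$ polyhedral, $A\neq0$ and $\sigma>0$, and let $f\ge\fl$ on $\cF$. Run Algorithm~\ref{alg} with $\tau=\sqrt{\Delta/(L\sigma^2T)}$. Then
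\[
\E\|\nabla\Psi(z_{t^*})\|^2\le205\,\sigma\sqrt{\frac{L\Delta}{T}}\qquad\text{for all }T\ge T_0
\]
in each of the following cases.
\begin{enumerate}
\item[(a)] The penalty is any constant $\rho\ge40\kappa^2L^2\Delta/\sigma^2$, and $T_0$ depends only on $\rho,L,\Delta,\sigma,\|A\|,\kappa,\gamma_0$.
\item[(b)] The penalty is $\rho=1/(4\tau\|A\|^2)$, so that no parameter depends on $\kappa$, and
\[
T_0=\max\Big\{\frac{144L\Delta}{\sigma^2},\ \frac{4\kappa^2\|A\|^2\gamma_0^2}{\sigma^2},\ \big(160\kappa^2\|A\|^2\big)^2\Big(\frac{L\Delta}{\sigma^2}\Big)^3\Big\}.
\]
\end{enumerate}
Hence $\E\|\nabla\Psi(z_{t^*})\|\le\eps$ as soon as $T\ge\max\{T_0,\ 205^2L\Delta\sigma^2\eps^{-4}\}$.
\end{theorem}

Since $\sigma$ may be replaced by a larger number, part (a) also yields $O(\eps^{-4})$ for every fixed $\rho>0$. The proof is in Appendix~\ref{app:poly}.

\section{A Matching Lower Bound}\label{sec:lower}
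Consider problems with $b=0$ and $x_0=0$. An \emph{operation} is an oracle call, a projection onto $X$, or a product with $A$ or $A^\top$. Following \cite{CDHS,ACD}, a method is \emph{zero-respecting} if its inputs to operations, and its output, are supported on coordinates that were nonzero in results of earlier operations. Primal and dual coordinates are counted separately, and randomization is allowed. Algorithm~\ref{alg} with its post-processing is of this type and uses a bounded number of operations per iteration.

\begin{theorem}\label{th:lower}
Let $L,\Delta,a,\eps,\delta>0$ satisfy $\eps^2\le L\Delta/8$ and $\delta\le\frac a6\sqrt{\Delta/L}$. There is an instance of \eqref{eq:prob} with an $L$-smooth quadratic $f$, a polyhedron $X\ni0$, $\|A\|\le a$, $b=0$ and $f(0)-\inf_Xf\le\Delta$, on which no zero-respecting method, even with exact gradients, outputs an $(\eps,\delta)$-stationary pair in fewer than
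\[
\frac{a\sqrt L\,\Delta^{3/2}}{96\,\eps^2\delta}\quad\text{operations.}
\]
\end{theorem}

The proof is in Appendix~\ref{app:lower}. The bound extends to mean-square guarantees by using the tolerances $(2\eps,2\delta)$. An output produced too early then has $R^2/\eps^2+\|Ax\|^2/\delta^2>4$ surely, while mean-square stationarity makes the expectation of this sum at most $2$.

When $\eps/\sqrt{L\Delta}$ is below a numerical constant, zero-respecting methods need $\Omega(L\Delta\eps^{-2})$ oracle calls \cite{CDHS} and $\Omega(L\Delta\sigma^2\eps^{-4})$ oracle calls \cite{ACD} already without constraints. If $\delta$ is too large for Theorem~\ref{th:lower}, the third term of \eqref{eq:opt} is at most a constant times the second. So \eqref{eq:opt} is optimal for this class of methods, up to a numerical factor.

For exact gradients and a fixed polyhedron, the $O(\eps^{-2})$ bound of \cite{ZL22} is better than \eqref{eq:opt} as $\delta=\eps\to0$. Theorem~\ref{th:lower} shows that such a bound cannot hold uniformly over polyhedra.

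\section{Extension with Variance Reduction}\label{sec:vr}
\begin{assumption}\label{as:vr}
The oracle can be called at two points with the same sample, and for some $L_0>0$ we have $\E\|F(x,\xi)-F(x',\xi)\|^2\le L_0^2\|x-x'\|^2$ for all $x,x'$.
\end{assumption}
By Jensen's inequality $\nabla f$ is then $L_0$-Lipschitz, and we take $L=10L_0$. We use the STORM estimator \cite{CO}, as do \cite{AW,HZA}, but we evaluate it along the centers $z_t$, which move slowly. Let $g_0$ be the average of $B$ samples at $z_0$, with $B$ as in \eqref{eq:B}, and replace the first line of the loop by
\begin{equation}\label{eq:storm}
g_t=F(z_t,\xi_t)+(1-\theta^2)\big(g_{t-1}-F(z_{t-1},\xi_t)\big),\qquad t\ge1 .
\end{equation}

\begin{theorem}\label{th:vr}
Let Assumptions~\ref{as:1}, \ref{as:2} and \ref{as:vr} hold, with $L=10L_0$, $\rho\ge\rho_0$ and $0<\eps\le\sqrt{L\Delta}$. Run Algorithm~\ref{alg} with \eqref{eq:storm}, followed by \eqref{eq:post}.
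\begin{enumerate}
\item[(a)] Choose $T,\tau$ by \eqref{eq:T}, with $64L\sigma/\eps$ in place of $CL\sigma^2/\eps^2$. Then $(\hat x,\hat y)$ is $(\eps,\delta)$-stationary in mean square. In the setting of Corollary~\ref{cor:kkt}(b),
\[
T+B\lesssim\frac{L_0\Delta\sigma}{\eps^3}+\frac{\sigma^2}{\eps^2}+\frac{L_0\Delta}{\eps^2}+\frac{\|A\|\sqrt{L_0}\,\Delta^{3/2}}{\eps^2\delta}.
\]
\item[(b)] Suppose that $X$ is compact and that $b$ lies in the relative interior of $AX$. For every fixed $\rho>0$, there are $\tau\asymp\eps$ and $T=O(\eps^{-3})$ for which $(\hat x,\hat y)$ is $(\eps,\eps)$-stationary in mean square.
\end{enumerate}
\end{theorem}
The number of oracle calls is at most $2(T+B)$. Part (b) carries the constant-penalty rate of \cite{AW,HZA} beyond polyhedra. The proof is in Appendix~\ref{app:vr}.

\section{Applications}
\subsection{Norm and Conic Constraints}
Corollary~\ref{cor:kkt} covers balls, second-order cones and semidefinite cones intersected with affine spaces, including degenerate intersections. For a small example, minimize $x_1$ over the unit disk subject to $x_2=1$. The only feasible point has no Lagrange multiplier, yet the corollary produces $(\eps,\delta)$-stationary pairs at the stated cost.

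\subsection{Consensus Constraints}
In the distributed problem of \cite[Section 6.1]{HZA} on a fixed graph, $A$ is built from the incidence matrix, so $\|A\|^2$ is at most twice the maximum degree. When $X$ is the whole space, $\kappa$ is at least the inverse of the smallest nonzero singular value of $A$. On a path, this grows linearly with the number of nodes. It does not enter the coefficient of $\eps^{-4}$ in Theorem~\ref{th:poly}.

\section{Related Works}
\paragraph{Deterministic objective.}
The smoothed ALM and its error bound are due to Zhang and Luo \cite{ZL20,ZL22}. For general convex $X$ and no CQ, the multi-loop penalty method of Kong, Melo and Monteiro \cite{KMM} has complexity $\widetilde O(\eps^{-3})$. With $\sigma=0$, Corollary~\ref{cor:kkt}(b) reaches this order with a single main loop, and Theorem~\ref{th:lower} shows that the exponent is sharp. Smoothing with dual damping is analyzed in \cite{ZDLS} for orthogonality constraints and in \cite{LDHC} for Lipschitz composite problems, with bounded multipliers in both cases. The fixed-penalty method of \cite{LDWW} handles nonlinear equalities under a uniform linear independence CQ.

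\paragraph{Stochastic objective.}
Besides \cite{HZA}, single-loop ALMs for \eqref{eq:prob} are given in \cite{AW,QML} for $X=\R^n$. The methods of \cite{LMX,TWZ} allow nonlinear constraints, under an error bound or a CQ. The exponent $4$ by itself can also be reached for general $X$ by regularizing the dual and calling a minimax solver such as the two-loop method SAPD+ \cite{ZAG}. Its bound separates primal from dual noise, a separation that also underlies our leading term. With regularization of order $\eps^2$, however, \cite[Theorem 1]{ZAG}, which is stated for compact domains, has a second term of order $\eps^{-4}$ proportional to $\|A\|$. Single-loop stochastic methods for general nonconvex-concave problems are developed in \cite{ZZXD}.

\paragraph{Lower bounds.}
The bounds of \cite{SH,LLX} for affine constraints have the form of a condition number times $L\Delta\eps^{-2}$. We borrow from them the use of long paths of equality constraints to slow down information. In our instance, the box constraints make the stationarity argument insensitive to violations along these paths, which permits paths of length of order $\|A\|\sqrt{\Delta/L}/\delta$. For general smooth nonconvex-concave problems with a bounded dual domain, the deterministic complexity of game stationarity is $\Theta(\eps^{-5/2})$ \cite{ZXS}. Theorem~\ref{th:lower} concerns a different class, with bilinear coupling, a free multiplier and feasible constraints.

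\appendix
\section{Proofs for Section~\ref{sec:conv}}\label{app:conv}
The function $\phi_z=f+L\|\cdot-z\|^2$ is $L$-strongly convex and $3L$-smooth. The point $u(z)$ is characterized by
\begin{equation}\label{eq:vi}
\ip{\nabla\phi_z(u(z))+cA^\top r(z)}{x-u(z)}\ge0\qquad\text{for all }x\in X .
\end{equation}
From \eqref{eq:derived} we have, for all $z$ and all vectors $u,r$,
\begin{equation}\label{eq:id}
(1+\theta)y^*(z)=y^*(z)+\rho r(z)=cr(z),\qquad
L\big\|\big(u,\tfrac\rho\theta r\big)\big\|_\star^2=L\|u\|^2+\tfrac\rho\theta\|r\|^2\le L\|u\|^2+c\|r\|^2 .
\end{equation}
Condition \eqref{eq:stab} says that $\theta\le1/12$ and $\tau\rho\|A\|^2\le1/4$. All iterates are square integrable, by induction, because each update is a Lipschitz function of the past and of noise with bounded variance.

\subsection{Proofs of Lemmas~\ref{lem:contract}, \ref{lem:lip} and \ref{lem:descent}}
\begin{proof}[Proof of Lemma~\ref{lem:contract}]
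We omit $z$ from the notation. Put $e=x-u$, $e^+=x^+-u$, $s=x^+-x$, $d=y-y^*$ and $d^+=y^+-y^*$. Let $G$ be the bracket in the $x$ update. The projection gives $\ip{s+\tau G}{e^+}\le0$, that is,
\[
2\tau\ip{G}{e^+}\le\|e\|^2-\|e^+\|^2-\|s\|^2 .
\]
By \eqref{eq:id}, $G-\nabla\phi(u)-cA^\top r=\nabla\phi(x)-\nabla\phi(u)+A^\top(d+\rho Ae)+\omega$. Using \eqref{eq:vi} at $x^+$, we obtain
\begin{equation}\label{eq:basic}
2\tau\ip{\nabla\phi(x)-\nabla\phi(u)}{e^+}+2\tau\ip{d+\rho Ae}{Ae^+}+2\tau\ip{\omega}{e^+}\le\|e\|^2-\|e^+\|^2-\|s\|^2 .
\end{equation}
We bound the three terms on the left from below. With $\mathcal B(p,q)=\phi(p)-\phi(q)-\ip{\nabla\phi(q)}{p-q}$, the first equals
\[
2\tau\big[\mathcal B(u,x)+\mathcal B(x^+,u)-\mathcal B(x^+,x)\big]\ge\theta\|e\|^2+\theta\|e^+\|^2-3\theta\|s\|^2 .
\]
The $y$ update and \eqref{eq:id} give $(1+\theta)d^+=d+\rho Ae^+$. Hence the second term equals
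\[
\frac\tau\rho\big[(1+\theta)^2\|d^+\|^2-\|d\|^2\big]+\tau\rho\|Ae\|^2-\tau\rho\|As\|^2
\ge\frac\tau\rho\big[(1+\theta)\|d^+\|^2-\|d\|^2\big]-\frac14\|s\|^2 .
\]
By Young's inequality, the third is at least $2\tau\ip{\omega}{e}-2\tau^2\|\omega\|^2-\frac12\|s\|^2$. Insert these bounds in \eqref{eq:basic}. Since $3\theta+\frac14+\frac12\le1$, the terms in $\|s\|^2$ can be dropped, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
Let $u,r$ correspond to $z$, and $u',r'$ to $z'$. Add \eqref{eq:vi} for $z$ at $x=u'$ and for $z'$ at $x=u$. Strong convexity gives
\begin{equation}\label{eq:mono}
L\|u-u'\|^2+c\|r-r'\|^2\le2L\ip{z-z'}{u-u'} .
\end{equation}
By \eqref{eq:id}, the left side is at least $L\|w^*(z)-w^*(z')\|_\star^2$. The right side is at most $2L\|z-z'\|\,\|w^*(z)-w^*(z')\|_\star$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
Young's inequality with parameter $\theta/(2+\theta)$, together with $(1+\theta)(2+\theta)\le3$, gives
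\[
\Big(1+\frac\theta2\Big)\|p+q\|_\star^2\le(1+\theta)\|p\|_\star^2+\frac3\theta\|q\|_\star^2 .
\]
Take $p=(x_{t+1},y_{t+1})-w^*(z_t)$ and $q=w^*(z_t)-w^*(z_{t+1})$. By Lemma~\ref{lem:lip}, $\frac3\theta\|q\|_\star^2\le\frac{12\beta^2}\theta\|x_t-z_t\|^2=3\beta\|x_t-z_t\|^2$. Lemma~\ref{lem:contract} then yields
\begin{equation}\label{eq:track}
\Big(1+\frac\theta2\Big)(E_{t+1}-E_t)\le-\frac\theta2E_t-\theta\|x_t-u_t\|^2+3\beta\|x_t-z_t\|^2-2\tau\ip{\omega_t}{x_t-u_t}+2\tau^2\|\omega_t\|^2 .
\end{equation}
Next, use $u_t$ as a candidate in the definition of $\Psi_c(z_{t+1})$. Since $z_{t+1}=(1-\beta)z_t+\beta x_t$,
\begin{align*}
\Psi_c(z_{t+1})-\Psi_c(z_t)&\le L\|u_t-z_{t+1}\|^2-L\|u_t-z_t\|^2\\
&=L\beta\big[\|x_t-u_t\|^2-\|z_t-u_t\|^2-(1-\beta)\|x_t-z_t\|^2\big].
\end{align*}
Add $L/4$ times \eqref{eq:track}. The terms in $\|x_t-u_t\|^2$ cancel. It remains to note that $1-\beta-\frac34\ge\frac15$ and $L\beta=\tau L^2/4$.
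\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
The vector $x_t-u_t$ is determined before $\xi_t$ is drawn. So Lemma~\ref{lem:descent}, \eqref{eq:oracle} and \eqref{eq:noise} give
\begin{equation}\label{eq:tele}
\E V_t+\frac{\tau L^2}4\sum_{s<t}\E D_s\le V_0+\frac\Delta2,\qquad0\le t\le T .
\end{equation}
This step does not use Assumption~\ref{as:2}. That assumption and $\rho\ge\rho_0$ imply
\begin{equation}\label{eq:low}
L\|z-u(z)\|^2+\frac\rho{2\theta}\|r(z)\|^2=\Psi_c(z)-\Pen_\rho(u(z))\le\Psi_c(z)-\fl .
\end{equation}
At $z_0$ the right side is at most $\Delta$. Since $x_0=z_0$ and $y_0=0$, \eqref{eq:id} and \eqref{eq:low} give $LE_0\le2\Delta$. Hence
\begin{equation}\label{eq:V0}
V_0-\fl\le\Delta+\tfrac{25}{48}\Delta\le\tfrac74\Delta .
\end{equation}
Also by \eqref{eq:low}, $V_t\ge\fl+\frac\rho{2\theta}\|r(z_t)\|^2$. Inserting these two bounds in \eqref{eq:tele}, we find
\begin{equation}\label{eq:mainbounds}
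L^2\,\E D_{t^*}\le\frac{9\Delta}{\tau T},\qquad\E\|r(z_t)\|^2\le\frac{9\theta\Delta}{2\rho}\quad(0\le t\le T).
\end{equation}
The theorem follows from \eqref{eq:uKKT} and $\|z_t-u_t\|^2\le D_t$.\qed

\subsection{Proofs of Lemma~\ref{lem:post} and Corollary~\ref{cor:kkt}}
\begin{proof}[Proof of Lemma~\ref{lem:post}]
Write $u,r,w^*$ for the values at $z=z_{t^*}$, and set $D=D_{t^*}$ and
\[
Q=L\sqrt D+\|g-\nabla f(z)\| .
\]
Since $\E\|g-\nabla f(z)\|^2\le\sigma^2/B\le\Delta/(\tau T)$, Minkowski's inequality gives $\E Q^2\le81\Delta/(\tau T)$.

Define $\tilde u,\tilde r$ and $\tilde w=(\tilde u,\tilde y)$ like $u,r,w^*$, with the linear function $\ip{g}{\cdot}$ in place of $f$. Adding the two conditions \eqref{eq:vi} and using \eqref{eq:id},
\[
L\|\tilde w-w^*\|_\star^2\le2L\|\tilde u-u\|^2+c\|\tilde r-r\|^2\le\ip{\nabla f(u)-g}{\tilde u-u}\le Q\|\tilde w-w^*\|_\star .
\]
Thus $\|\tilde w-w^*\|_\star\le Q/L$. Since $E_{t^*}\le2D$, it follows that
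\[
\|\tilde u-u\|\le Q/L,\qquad\|\tilde r-r\|\le\sqrt{\tau/\rho}\,Q,\qquad\|(x_{t^*},y_{t^*})-\tilde w\|_\star\le3Q/L .
\]
Lemma~\ref{lem:contract} applies to the linear objective with $\omega=0$. As $\log(1+\theta)\ge4\theta/5$, we have $(1+\theta)^{-N}\le\theta^4$. Therefore $\sqrt{\tau/\rho}\,\|y'-\tilde y\|\le3\theta^2Q/L$.

By \eqref{eq:vi} and \eqref{eq:id}, $\tilde u$ is the point that \eqref{eq:post} returns when $y'=\tilde y$. The projection is nonexpansive and $\|A\|\sqrt{\rho/\tau}\le1/(2\tau)$, so
\[
\|\hat x-\tilde u\|\le\frac{1+\theta}{2L}\cdot\frac1{2\tau}\cdot\frac{3\theta^2Q}L\le\frac{\theta Q}L=\tau Q .
\]
By \eqref{eq:post}, the vector $\nabla f(\hat x)-g+2L(z-\hat x)$ lies in $\nabla f(\hat x)+A^\top\hat y+N_X(\hat x)$. Hence
\begin{align*}
R(\hat x,\hat y)&\le3L\|\hat x-z\|+\|g-\nabla f(z)\|\le3(1+\theta)Q+3L\sqrt D+\|g-\nabla f(z)\|\le7Q,\\
\|A\hat x-b\|&\le\|r\|+\sqrt{\tau/\rho}\,Q+\tau\|A\|Q\le\|r\|+2\sqrt{\tau/\rho}\,Q .
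\end{align*}
Square these bounds and take expectations, using $49\cdot81\le4000$ and $8\cdot81=648$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kkt}]
We have $\tau T=C\Delta/\eps^2$, and $1/\tau$ is at least the maximum in \eqref{eq:T}. The first three entries of that maximum give \eqref{eq:stab} and \eqref{eq:noise}. By \eqref{eq:mainbounds}, Lemma~\ref{lem:post} applies and gives $\E R(\hat x,\hat y)^2\le\eps^2$. Using only $\E\|r(z_{t^*})\|^2\le16\theta\Delta/\rho$ and $\eps^2\le L\Delta$, it also gives
\begin{equation}\label{eq:feas}
\E\|A\hat x-b\|^2\le\frac{32\tau L\Delta}\rho+\frac{648\,\tau\eps^2}{C\rho}\le\frac{33\tau L\Delta}\rho\le\delta^2 .
\end{equation}
The bounds on $B$ and $N$ follow from $\sigma^2\tau T/\Delta=C\sigma^2/\eps^2\le T$ and $\theta^{-1}=\eps^2T/(CL\Delta)\le T$. Parts (a) and (b) follow by substituting $\rho$ in \eqref{eq:T}.
\end{proof}

\section{Proofs for Section~\ref{sec:poly}}\label{app:poly}
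Part (ii) of the next lemma is a case of the global error bound of \cite{ZL22}. We include a short direct proof.

\begin{lemma}\label{lem:poly}
Let Assumption~\ref{as:1} hold with $X$ polyhedral. For every $z$, with the argument $z$ omitted:
\begin{enumerate}
\item[(i)] $L\|u-\bar x\|^2+c\|r\|^2\le2(\Psi-\Psi_c)\le\kappa^2\gamma^2/c$;
\item[(ii)] $\|u-\bar x\|\le3\kappa\|r\|$;
\item[(iii)] $\gamma\le\gamma_0+4L\|z-z_0\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For the first inequality, expand $\phi+\frac c2\|A\cdot-b\|^2$ around $u$, evaluate at $\bar x$, and use \eqref{eq:vi} and the strong convexity of $\phi$. For the second, Fact~\ref{fact:hof} gives $p\in\cF$ with $\|u-p\|\le\kappa\|r\|$. We have $\|\nabla\phi(\bar x)\|=\gamma$ and $\ip{\nabla\phi(\bar x)}{p-\bar x}\ge0$. By convexity,
\[
\Psi_c=\phi(u)+\frac c2\|r\|^2\ge\Psi-\kappa\gamma\|r\|+\frac c2\|r\|^2\ge\Psi-\frac{\kappa^2\gamma^2}{2c}.
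\]

(ii) The polyhedron $P=\{e:Ae=0,\ \bar x+e\in X,\ u-e\in X\}$ contains $0$. The vector $d=u-\bar x$ satisfies its inequalities, and $Ad=r$. So Fact~\ref{fact:hof} gives $e\in P$ with $\|d-e\|\le\kappa\|r\|$. Optimality of $\bar x$ gives $\ip{\nabla\phi(\bar x)}{e}\ge0$, and \eqref{eq:vi} at $u-e$ gives $\ip{\nabla\phi(u)}{e}\le0$. Hence
\[
L\|d\|^2\le\ip{\nabla\phi(u)-\nabla\phi(\bar x)}{d}\le\ip{\nabla\phi(u)-\nabla\phi(\bar x)}{d-e}\le3L\kappa\|d\|\,\|r\| .
\]

(iii) Let $v=\bar x(z)-\bar x(z_0)$. The argument for \eqref{eq:mono}, with $\cF$ in place of $X$, gives $\|v\|^2\le2\ip{z-z_0}{v}$. Equivalently, $\|v-(z-z_0)\|\le\|z-z_0\|$, so $\|v\|\le2\|z-z_0\|$. By \eqref{eq:Psi}, each of $\nabla f(\bar x(\cdot))$ and $\nabla\Psi$ changes by at most $2L\|z-z_0\|$ between $z_0$ and $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poly}]
Condition \eqref{eq:noise} holds with equality. We claim that for $T\ge T_0$ we also have \eqref{eq:stab} and
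\begin{equation}\label{eq:cbig}
c\ge\rho/\theta\ge\kappa^2\max\{40L^2\tau T,\ \gamma_0^2/\Delta\}.
\end{equation}
In case (a), the inequality $\rho/\theta\ge40\kappa^2L^2\tau T$ is the assumed bound on $\rho$. The other conditions hold for large $T$ because $\tau\to0$. In case (b), $\rho/\theta=\sigma^2T/(4\Delta\|A\|^2)$, and the three entries of $T_0$ give $\tau\le1/(12L)$ and the two parts of \eqref{eq:cbig}.

The potential need not be bounded below, so we control how far the center travels. Let $S=L\beta\sum_{t<T}\E D_t$, which is finite. For $t\le T$, the Cauchy--Schwarz inequality gives
\[
\E\|z_t-z_0\|^2\le\beta^2T\sum_{s<T}\E\|x_s-z_s\|^2\le\tfrac54\tau TS .
\]
By Lemma~\ref{lem:poly}(iii) and \eqref{eq:cbig},
\begin{equation}\label{eq:gamma}
\frac{\kappa^2}c\,\E\gamma(z_t)^2\le\frac{\kappa^2}c\big(2\gamma_0^2+40L^2\tau TS\big)\le2\Delta+S .
\end{equation}
Since $\Psi\ge\fl$, Lemma~\ref{lem:poly}(i) now gives $\E V_T\ge\fl-\Delta-S/2$.

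At the start, $L\|z_0-\bar x(z_0)\|^2=\Psi(z_0)-f(\bar x(z_0))\le\Delta$. By \eqref{eq:id}, Lemma~\ref{lem:poly}(i) and \eqref{eq:cbig},
\[
LE_0\le2L\|z_0-\bar x(z_0)\|^2+2L\|u_0-\bar x(z_0)\|^2+c\|r(z_0)\|^2\le4\Delta .
\]
So $V_0\le\fl+\frac52\Delta$. Then \eqref{eq:tele} at $t=T$ gives $S\le4\Delta+S/2$, that is, $S\le8\Delta$. With \eqref{eq:gamma} and Lemma~\ref{lem:poly}(i), this yields
\[
L^2\,\E D_{t^*}\le\frac{32\Delta}{\tau T},\qquad\E\|r(z_{t^*})\|^2\le\frac{10\Delta}c .
\]
Finally, \eqref{eq:Psi} and Lemma~\ref{lem:poly}(ii) give $\|\nabla\Psi(z_t)\|\le2L\sqrt{D_t}+6L\kappa\|r(z_t)\|$. By Minkowski's inequality and \eqref{eq:cbig},
\[
\E\|\nabla\Psi(z_{t^*})\|^2\le\big(\sqrt{128}+3\big)^2\frac\Delta{\tau T}\le205\,\sigma\sqrt{\frac{L\Delta}T}.\qedhere
\]
\end{proof}

\section{Proof for Section~\ref{sec:lower}}\label{app:lower}
\paragraph{The instance.}
Set
\[
\lambda=\frac{2\eps}L,\qquad K=\Big\lfloor\frac{L\Delta}{8\eps^2}\Big\rfloor\ge1,\qquad\ell=\Big\lfloor\frac{a\sqrt{\Delta/L}}{6\delta}\Big\rfloor\ge1 .
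\]
Then $K\ge L\Delta/(16\eps^2)$, so $\sqrt K\lambda\ge\frac12\sqrt{\Delta/L}$ and $\ell\le a\sqrt K\lambda/(3\delta)$. The variable $x$ consists of $K$ consecutive blocks $(p_k,s_{k,1},\dots,s_{k,\ell},q_k)$. Its dimension is
\[
n=K(\ell+2)\ge\frac{a\sqrt L\,\Delta^{3/2}}{96\,\eps^2\delta}.
\]
With the constants $q_0=\lambda$ and $p_{K+1}=0$, define
\[
f(x)=-L\sum_{k=1}^Kq_{k-1}p_k,\qquad
X=\Big\{x:\ 0\le q_k\le\lambda\text{ and }p_k\ge0\text{ for all }k,\ \ \sum_{k=1}^Kp_k\le2K\lambda\Big\}.
\]
The matrix $A$ is block diagonal, and the $k$th block of $Ax$ is
\[
\frac a2\Big(\frac{p_k}{\sqrt\ell}-s_{k,1},\ s_{k,1}-s_{k,2},\ \dots,\ s_{k,\ell-1}-s_{k,\ell},\ s_{k,\ell}-\frac{q_k}{\sqrt\ell}\Big)\in\R^{\ell+1}.
\]
The products in $f$ involve disjoint sets of variables, so $f$ is $L$-smooth. We have $f(0)=0$ and $f\ge-2KL\lambda^2\ge-\Delta$ on $X$. All absolute row and column sums of $A$ are at most $a$, so $\|A\|\le a$.

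\paragraph{Every $(\eps,\delta)$-stationary pair has $q_K=\lambda$.}
Let $(x,y)$ be such a pair, so that $x\in X$. The entries of the $k$th block of $Ax$ add up to $a(p_k-q_k)/(2\sqrt\ell)$. Two applications of the Cauchy--Schwarz inequality give
\[
\sum_{k=1}^K|p_k-q_k|\le\frac2a\sqrt{K\ell(\ell+1)}\,\|Ax\|\le\frac{2\sqrt2\,\sqrt K\,\ell\delta}a<K\lambda .
\]
Hence $\sum_kp_k<2K\lambda$, and the last constraint of $X$ is inactive.

Suppose that $q_K<\lambda$, and let $k\ge1$ be the first index with $q_k<\lambda$. Then $q_{k-1}=\lambda$. Let $d$ equal $(1,\ell^{-1/2},\dots,\ell^{-1/2},1)$ on block $k$ and zero elsewhere. We have $Ad=0$ and $\|d\|=\sqrt3$, and $x+td\in X$ for small $t>0$. For every $\nu\in N_X(x)$, therefore,
\[
\ip{\nabla f(x)+A^\top y+\nu}{d}\le\ip{\nabla f(x)}{d}=-Lq_{k-1}-Lp_{k+1}\le-2\eps .
\]
So $R(x,y)\ge2\eps/\sqrt3>\eps$, a contradiction.

\paragraph{Each operation reveals at most one coordinate.}
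Let $U_j$ be the span of the first $j$ primal coordinates. Let $W_j$ be the span of the dual coordinates whose rows of $A$ involve one of them. Then $AU_j\subseteq W_j$. Each row involves two consecutive coordinates, so $A^\top W_j\subseteq U_{j+1}$. The linear term of $f$ involves only the first coordinate and its other terms couple consecutive coordinates, so $\nabla f(U_j)\subseteq U_{j+1}$. Setting coordinates to zero preserves membership in $X$, so $\proj_X(U_j)\subseteq U_j$.

By induction, all results of the first $j$ operations lie in $U_j$ or $W_j$. After fewer than $n$ operations, the last coordinate $q_K$ of the output is zero, and the output is not $(\eps,\delta)$-stationary. This proves Theorem~\ref{th:lower}.\qed

\section{Proof for Section~\ref{sec:vr}}\label{app:vr}
We first show that \eqref{eq:stab} and the condition $\tau T\theta^2\sigma^2\le\Delta$ imply
\begin{equation}\label{eq:vrbounds}
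L^2\,\E D_{t^*}\le\frac{64\Delta}{\tau T},\qquad\E\|r(z_{t^*})\|^2\le\frac{16\theta\Delta}\rho .
\end{equation}
Put $\alpha=\theta^2=16\beta^2$, $\zeta_t=g_t-\nabla f(z_t)$, $Y_t=\E\|x_t-z_t\|^2$ and $\nu(z)=F(z,\xi_{t+1})-\nabla f(z)$. By \eqref{eq:storm},
\[
\zeta_{t+1}=(1-\alpha)\zeta_t+\alpha\nu(z_{t+1})+(1-\alpha)\big(\nu(z_{t+1})-\nu(z_t)\big).
\]
The sample $\xi_{t+1}$ is independent of $(\zeta_t,z_t,z_{t+1})$, so the last two terms have conditional mean zero. Hence
\[
\E\|\zeta_{t+1}\|^2\le(1-\alpha)\E\|\zeta_t\|^2+2\alpha^2\sigma^2+2L_0^2\beta^2Y_t .
\]
Unrolling this recursion and summing, we get for $t\le T$
\[
\tau\sum_{s<t}\E\|\zeta_s\|^2\le\tau T\Big(\frac{\sigma^2}B+2\alpha\sigma^2\Big)+\frac{2\tau L_0^2\beta^2}\alpha\sum_{s<t}Y_s\le3\Delta+\frac{\tau L_0^2}8\sum_{s<t}Y_s .
\]
Since $\|\omega_s\|^2\le2\|\zeta_s\|^2+2L_0^2\|x_s-z_s\|^2$, it follows that $\tau\sum_{s<t}\E\|\omega_s\|^2\le6\Delta+\frac94\tau L_0^2\sum_{s<t}Y_s$.

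By Young's inequality, the two error terms in Lemma~\ref{lem:descent} at step $s$ total at most $\frac{\tau L^2}{16}E_s+\frac{25}{24}\tau\|\omega_s\|^2$. As $L=10L_0$, their expected sum over $s<t$ is at most
\[
\frac{25}4\Delta+\tau L^2\sum_{s<t}\Big(\frac{\E E_s}{16}+\frac{Y_s}{40}\Big)\le\frac{25}4\Delta+\frac{\tau L^2}8\sum_{s<t}\E D_s .
\]
With \eqref{eq:V0}, Lemma~\ref{lem:descent} gives $\E V_t+\frac{\tau L^2}8\sum_{s<t}\E D_s\le\fl+8\Delta$. Now \eqref{eq:vrbounds} follows from \eqref{eq:low}.

\paragraph{Part (a).}
Here \eqref{eq:stab} holds, $\tau T=C\Delta/\eps^2$ and $\theta\sigma\le\eps/64$. Since $C\le64^2$, we have $\tau T\theta^2\sigma^2\le\Delta$, so \eqref{eq:vrbounds} holds. Lemma~\ref{lem:post} and the computation \eqref{eq:feas} give stationarity. The bound on $T+B$ follows by substitution.

\paragraph{Part (b).}
Let $\varrho>0$ be such that $AX$ contains all points of its affine hull within distance $\varrho$ of $b$. Let $d_X$ be the diameter of $X$, and let $\Gamma=\max_X\|\nabla f\|+2Ld_X$. Fix $z\in X$ with $r=r(z)\ne0$, and choose $x\in X$ with $Ax-b=-\varrho r/\|r\|$. Then \eqref{eq:vi} gives
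\[
c\varrho\|r\|\le c\ip{r}{Au(z)-Ax}\le\ip{\nabla\phi_z(u(z))}{x-u(z)}\le\Gamma d_X .
\]
All centers $z_t$ lie in $X$, so $\|r(z_t)\|\le\tau L\Gamma d_X/(\rho\varrho)$ surely.

Take $T=\lceil M\eps^{-3}\rceil$ and $\tau=C\Delta/(\eps^2T)\le C\Delta\eps/M$. For a large enough constant $M$, independent of $\eps\le\sqrt{L\Delta}$, both \eqref{eq:stab} and $\theta\sigma\le\eps/64$ hold. By \eqref{eq:vrbounds} and Lemma~\ref{lem:post}, $\E R(\hat x,\hat y)^2\le\eps^2$ and
\[
\E\|A\hat x-b\|^2\le2\Big(\frac{\tau L\Gamma d_X}{\rho\varrho}\Big)^2+\frac{648\Delta}{\rho T}.
\]
The right side is at most $\eps^2$ after enlarging $M$ if necessary. This proves Theorem~\ref{th:vr}.\qed

\end{document}
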